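\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\makeatletter
\let\c@equation\c@thm
\makeatother
\renewcommand\theequation{\thethm}
\renewcommand\labelenumi{(\roman{enumi})}

\DeclareMathOperator\Fil{Fil}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Lim{Lim}
\newcommand\Qp{{\mathbb Q_p}}
\newcommand\cO{{\mathcal O}}
\newcommand\hO{{\widehat{\mathcal O}}}
\newcommand\fS{{\mathfrak S}}
\newcommand\fM{{\mathfrak M}}
\newcommand\cris{_{\mathrm{cris}}}
\newcommand\dR{_{\mathrm{dR}}}
\newcommand\st{_{\mathrm{st}}}
\newcommand\tN{t_{\mathrm N}}
\newcommand\tH{t_{\mathrm H}}
\newcommand\ph{\varphi}

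\begin{document}

\title{A maximum principle for filtered isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove by a short argument on power series that weakly admissible
filtered $(\ph,N)$-modules are admissible, over any complete discretely
valued field of mixed characteristic with perfect residue field. Such a
module defines a vector bundle on the open unit disc, and we study its
\emph{bounded sections}. A determinant estimate shows that they form a
finite module over $W[[u]]$. Finiteness implies a maximum principle, and
the maximum principle implies that this module has full rank. The proof
needs no slope theory, no Banach-Colmez spaces and no form of the
``fundamental lemma''.
\end{abstract}

\section*{Introduction}

Colmez and Fontaine~\cite[Th\'eor\`eme~A]{CF} showed that every weakly
admissible filtered $(\ph,N)$-module comes from a semi-stable Galois
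representation. The difficulty is to produce enough periods, and the
proofs known to us do so in one of four ways:
\begin{itemize}
\item the first proof~\cite{CF} rests on the ``fundamental lemma'', which
Colmez~\cite{Col} and Pl\^ut~\cite{Plut} develop into a theory of
dimension and height for Banach-Colmez spaces;
\item Berger~\cite{Ber} and Kisin~\cite{Kis} apply Kedlaya's slope
filtration theorem~\cite{Ked} to a module over the Robba ring;
\item Fargues and Fontaine~\cite{FF} apply the classification of vector
bundles on their curve, of which Fargues and Scholze~\cite{FS} have given
a proof by perfectoid geometry;
\item Genestier and Lafforgue~\cite{GL} replace Kedlaya's theorem, in
Kisin's proof, by an elementary iteration: a lattice is repeatedly pulled
back by Frobenius and modified, and the Breuil-Kisin module is obtained
in the limit.
\end{itemize}
The last of these is the closest to ours. We keep the framework
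of~\cite{Kis} and~\cite{GL}: we pass from filtrations to Hodge-Pink
lattices, construct a module over $\fS=W[[u]]$, and read the periods from
it. Our contribution is the middle step, which carries all the
difficulty. We define the module by a formula, so that there is no
sequence of modules whose convergence has to be estimated, and no
d\'evissage.

Let $D$ be a weakly admissible module of rank~$h$, and let $\cO$ be the
ring of analytic functions on the open unit disc. As in~\cite{Ber,Kis},
the filtration cuts out a submodule $H$ of $D\otimes\cO$ by conditions at
the $p$-power roots of a uniformizer. Fix any lattice $L$ of~$D$, and let
$w_n(f)$ be the valuation of $f\in H$ on the disc of
radius~$|p|^{1/p^n}$, measured against the lattice~$\ph^n(L)$. The module
of \emph{bounded sections} is
\[ \fM=\{f\in H:\ \liminf_{n\to\infty} w_n(f)\ge 0\}. \]
The inequalities $\tH\le\tN$ say that a determinant of bounded sections
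has at least as many zeros as its growth allows. This bounds its constant
term, and so $\fM$ is finite free over~$\fS$
(Proposition~\ref{prop:finite}). At this stage $\fM$ might be zero.
However, the mere fact that it is noetherian implies a \emph{maximum
principle} for all of~$H$: a bound at one radius gives a bound at all
smaller radii, up to a uniform constant (Proposition~\ref{prop:max}). The
equality $\tH(D)=\tN(D)$ and a count of lengths provide many sections
that are bounded at one given radius. By the maximum principle we may let
this radius tend to~$1$, and we find that $\fM$ has rank~$h$
(Theorem~\ref{thm:M}).

These three steps make up Section~\ref{s:bounded}. Besides linear algebra
and Weierstrass division, they use only the Hahn-Banach theorem, which
serves to take limits when the residue field is infinite. They take the
place of the fundamental lemma, the slope filtration theorem, the
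classification of bundles or the iteration in the proofs listed above.
Some of the tools are familiar. A determinant is used in a similar way to
bound the number of periods in~\cite[4.5]{CF}. Orders of growth and the
operator~$\psi$ are used, after Colmez, by Berger and Breuil~\cite{BB} to
study representations already known to exist. Turning weak admissibility
into the boundedness of a sequence of lattices is an idea of
Laffaille~\cite{Laf}.

Section~\ref{s:periods} deduces the theorem of Colmez and Fontaine
(Theorem~\ref{thm:FAA}) and the contravariant form given in~\cite{Plut}
(Corollary~\ref{cor:contra}). The arguments of that section are known in
substance~\cite{Fon90,Kis,GL}. We give them in full, so that only basic
properties of the period rings are quoted. The slope filtration of
Banach-Colmez spaces, which is the other subject of~\cite{Plut}, is
neither used nor reproved here.

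\section{Sections on the unit disc}

\subsection{Analytic functions}

Let $k$ be a perfect field of characteristic~$p$, $W=W(k)$ and
$K_0=W[1/p]$, with Frobenius~$\sigma$ and valuation~$v$ such that
$v(p)=1$. Let $K/K_0$ be a totally ramified extension of degree~$e$,
$\pi$ a uniformizer of~$K$, and $E\in W[u]$ the minimal polynomial
of~$\pi$.

For $g=\sum a_mu^m\in K_0[[u]]$ and $n\ge0$, put
$v_n(g)=\inf_m\,(v(a_m)+m/p^n)$. The ring $\cO$ consists of the series
such that $v_n(g)>-\infty$ for all~$n$. On $\cO$ we have
$v_n(gg')=v_n(g)+v_n(g')$ and $v(g(0))\ge v_n(g)$, and on the noetherian
subring $\fS=W[[u]]$ we have $v_n\ge0$. Let $\ph$ be the $\sigma$-linear
endomorphism $\sum a_mu^m\mapsto\sum\sigma(a_m)u^{pm}$; then
$\cO=\bigoplus_{0\le i<p}u^i\ph(\cO)$.

If all the roots of $P\in K_0[u]$ lie in the open unit disc, then
$\cO/P=K_0[u]/P$ by Weierstrass division. Taylor expansion at~$\pi$
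embeds $\cO$ in $\hO=K[[u-\pi]]$, where $E$ is a uniformizer, and
$\cO/E^r=\hO/E^r$ for all~$r$.

The polynomials $\ph^j(E)$ are Eisenstein of degree $ep^j$, hence
pairwise coprime. Let $E_j$ be $\ph^j(E)$ divided by its constant term,
so that $v_n(E_j)=\min(0,ep^{j-n}-1)$. The product
$\lambda_n=\prod_{j\ge n}E_j$ converges in~$\cO$, and
\begin{equation}\label{eq:E}
v_n(E_0\cdots E_{n-1})\le e-n,\qquad v_n(\lambda_n)=0,\qquad
\lambda_n(0)=1.
\end{equation}

\subsection{Hodge-Pink lattices and their sections}

An \emph{isocrystal} is a $K_0$-vector space $D$ of finite dimension~$h$
with a $\sigma$-linear bijection~$\ph$. We write $\tN(D)$ for the
valuation of the determinant of~$\ph$ in any basis.

\begin{df}
An (effective) \emph{Hodge-Pink lattice} on $D$ is an $\hO$-submodule
$\Lambda$ of finite colength in $D\otimes_{K_0}\hO$. For a sub-isocrystal
$D'$, let $d(D')$ be the colength of
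$\Lambda(D')=\Lambda\cap(D'\otimes\hO)$ in $D'\otimes\hO$, and put
\[ \chi(D')=\tN(D')+d(D'). \]
The pair $(D,\Lambda)$ is \emph{weakly admissible} if $\chi(D)=0$ and
$\chi(D')\ge0$ for all~$D'$.
\end{df}

Fix a pair $(D,\Lambda)$, and put $d=d(D)$ and $D_\cO=D\otimes_{K_0}\cO$,
with $\ph$ acting on both factors. Every $f=\sum a_mu^m\in D_\cO$
decomposes uniquely as
\[ f=\sum_{0\le i<p}u^i\ph(\psi_if),\qquad\text{where }
\psi_if=\sum_m\ph^{-1}(a_{pm+i})\,u^m. \]
Let $\Lambda_0=\Lambda\cap D_\cO$, and let $\Lambda_{n+1}$ be the
$\cO$-module generated by $\ph(\Lambda_n)$, that is,
$\bigoplus_i u^i\ph(\Lambda_n)$. Thus
\begin{equation}\label{eq:psi}
f\in\Lambda_{n+1}\iff\psi_if\in\Lambda_n\text{ for all }i.
\end{equation}
The quotient $D_\cO/\Lambda_0=(D\otimes\hO)/\Lambda$ has length~$d$, and
$D_\cO/\Lambda_n$ is its base change along $\ph^n:\cO\to\cO$. Therefore
\begin{equation}\label{eq:quot}
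D_\cO/\Lambda_n\simeq\bigoplus_{i=1}^h\cO/E_n^{r_i},\qquad
r_1+\dots+r_h=d.
\end{equation}
A \emph{section} of $(D,\Lambda)$ is an element of the $\cO$-module
$H=\bigcap_{n\ge0}\Lambda_n$. By~\eqref{eq:psi}, $H$ is stable under
the~$\psi_i$. The same equivalence shows, by induction on~$n$, that the
modules attached to $(D',\Lambda(D'))$ are the $\Lambda_n\cap D'_\cO$.

Choose a $W$-lattice $L$ of~$D$ and an integer $c\ge0$ such that
$p^c\ph(L)\subset L$. For $a\in D$ let
$v_L(a)=\sup\{r\in\mathbb Z:a\in p^rL\}$, and for
$f=\sum a_mu^m\in D_\cO$ let
\[ w_n(f)=\min_m\,\bigl(v_L(\ph^{-n}a_m)+m/p^n\bigr)
\ \in\ p^{-n}\mathbb Z\cup\{\infty\}. \]
This is the least value of $v_n$ on the coordinates of~$f$ in a basis
of~$\ph^n(L)$. In particular $w_n(gf)=v_n(g)+w_n(f)$ for $g\in\cO$. From
the definition we read
\begin{gather}
\label{eq:shift}
w_{n+1}(f)=\min_{0\le i<p}\,\bigl(w_n(\psi_if)+i/p^{n+1}\bigr),\\
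\label{eq:step}
w_n(f)\ge w_{n+1}(f)-c.
\end{gather}

The next lemma plays the role of Montel's theorem.

\begin{lem}\label{lem:limit}
Let $(f_s)$ be a sequence in $H$ such that $\inf_s w_n(f_s)>-\infty$ for
every~$n$. There exists $f\in H$ such that:
\begin{enumerate}
\item $w_n(f)\ge\liminf_s w_n(f_s)$ for every~$n$;
\item if a linear form on $D$ takes the same value on the coefficient
of~$u^m$ in every~$f_s$, it takes this value on the coefficient of~$u^m$
in~$f$.
\end{enumerate}
\end{lem}

\begin{proof}
Over the complete discretely valued field~$K_0$, a linear form on a
subspace which is bounded by a seminorm extends to the whole space with
the same bound (Hahn-Banach,~\cite[Prop.~9.2]{Sch}). So there is a linear
form $\Lim$ on the bounded sequences of~$K_0$ which sends each constant
sequence to its value and satisfies $|\Lim x_s|\le\limsup|x_s|$. Applied
to coordinates, it is defined on bounded sequences in any
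finite-dimensional $K_0$-vector space, and it commutes with linear maps.

Write $f_s=\sum a_{s,m}u^m$ and put $f=\sum(\Lim_s a_{s,m})u^m$. Then
(ii) is clear, and (i) is seen in a basis of~$\ph^n(L)$; in particular
$f\in D_\cO$. By~\eqref{eq:quot}, the space $D_\cO/\Lambda_n$ is
finite-dimensional and the eigenvalues of~$u$ on it have positive
valuation. The projection $\rho$ onto this space is given by
$\rho(\sum a_mu^m)=\sum u^m\rho(a_m)$. For the $f_s$ this series
converges uniformly in~$s$, by the bound on $w_j(f_s)$ for one large~$j$.
Hence $\rho(f)=\Lim\rho(f_s)=0$, and $f\in H$.
\end{proof}

\section{The module of bounded sections}\label{s:bounded}

Throughout this section, $(D,\Lambda)$ is weakly admissible.

\subsection{Finiteness}

\begin{df}
A section $f\in H$ is \emph{bounded} if $\liminf_n w_n(f)\ge0$. We write
$\fM$ for the $\fS$-module of bounded sections.
\end{df}

By~\eqref{eq:shift}, $\fM$ is stable under the~$\psi_i$. Moreover,
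\begin{equation}\label{eq:sat}
\text{if $f\in\fM$ and $f(0)=0$, then $f/u\in\fM$,}
\end{equation}
because $u$ is invertible on each $D_\cO/\Lambda_n$ and
$w_n(f/u)=w_n(f)-p^{-n}$.

\begin{prop}\label{prop:finite}
The $\fS$-module $\fM$ has a finite basis whose constant terms are
linearly independent over~$K_0$.
\end{prop}

\begin{proof}
Let $\fM(0)\subset D$ be the $W$-module of constant terms of elements
of~$\fM$, let $D'$ be its $K_0$-span, and let $h'=\dim D'$. If
$f=\sum a_mu^m\in\fM$ and $m<p^n$, then a suitable product of $n$ of the
operators~$\psi_i$ sends $f$ to a bounded section with constant term
$\ph^{-n}(a_m)$. The case $m=0$, $n=1$ shows that $D'$ is a
sub-isocrystal, and the general case then shows that
$\fM\subset D'_\cO$. Put $d'=d(D')$.

Let $f_1,\dots,f_{h'}\in\fM$, and let $\delta\in\cO$ be their determinant
in a basis $b$ of $L\cap D'$. Since $\ph^n(b)$ is part of a basis
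of~$\ph^n(L)$, changing from $b$ to $\ph^n(b)$ gives
\[ v_n(\delta)\ge n\,\tN(D')+\sum_i w_n(f_i). \]
By~\eqref{eq:quot} for $D'$, the cokernel of the matrix of the~$f_i$ maps
onto a module with Fitting ideal~$(E_j^{d'})$, so $E_j^{d'}$ divides
$\delta$ for every~$j$. The function $\delta/(E_0\cdots E_{n-1})^{d'}$
thus lies in~$\cO$, and its constant term is~$\delta(0)$.
By~\eqref{eq:E},
\[ v(\delta(0))\ \ge\ v_n(\delta)+(n-e)d'
\ \ge\ n\,\chi(D')-ed'+\sum_i w_n(f_i). \]
As $\chi(D')\ge0$, letting $n\to\infty$ gives $v(\delta(0))\ge-ed'$. This
bound does not depend on the~$f_i$, so by Cramer's rule $\fM(0)$ is a
lattice of~$D'$.

Now choose the $f_i$ so that the $f_i(0)$ form a $W$-basis of~$\fM(0)$.
They are linearly independent over $K_0[[u]]$. By~\eqref{eq:sat},
$\fM=\sum Wf_i+u\fM$. Iterating this equality expands any element
of~$\fM$ as $\sum g_if_i$ with $g_i\in W[[u]]$.
\end{proof}

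\subsection{The maximum principle}

\begin{prop}\label{prop:max}
There is an integer $C\ge0$ such that, for all $f\in H$ and all
$0\le j\le n$,
\[ w_n(f)\ge0\implies w_j(f)\ge-C. \]
\end{prop}

\begin{proof}
The $\fS$-modules $\fM_q=\{f\in H: w_n(f)\ge0\text{ for all }n\ge q\}$
form an increasing chain in~$\fM$. By Proposition~\ref{prop:finite},
$\fM_q=\fM_{q+1}$ for some~$q$. We claim that there is an $s\ge1$ such
that, for all $j\ge q$ and all $f\in H$,
\begin{equation}\label{eq:local}
w_{j+1}(f)\ge0,\ \dots,\ w_{j+s}(f)\ge0\implies w_j(f)\ge0.
\end{equation}

Consider first $j=q$, and suppose that there is a counterexample $f_s$
for every~$s$. In a fixed basis of~$\ph^q(L)$, the coefficient of some
$u^m$ in~$f_s$ has a coordinate $x$ with $v(x)<-m/p^q$. Since
$w_{q+1}(f_s)\ge0$, we also have $v(x)\ge-m/p^{q+1}-c$, which bounds $m$
independently of~$s$. Passing to a subsequence, we may assume that $m$
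and the index of the coordinate do not depend on~$s$. Multiplying $f_s$
by an element of~$W$, we may also assume that
$x=p^{-\lfloor m/p^q\rfloor-1}$. Lemma~\ref{lem:limit} applies, the
bounds for $n\le q$ coming from~\eqref{eq:step}. It gives a section which
lies in $\fM_{q+1}$ by~(i) and not in $\fM_q$ by~(ii), a contradiction.

Since $w_n$ takes its finite values in $p^{-n}\mathbb Z$,
formula~\eqref{eq:shift} shows that $w_{n+1}(f)\ge0$ if and only if
$w_n(\psi_if)\ge0$ for all~$i$. So~\eqref{eq:local} for~$j$, applied to
the sections~$\psi_if$, gives~\eqref{eq:local} for~$j+1$. This proves the
claim.

Now let $w_n(f)\ge0$ and $g=p^{cs}f$. By~\eqref{eq:step}, $w_j(g)\ge0$
for $\max(0,n-s)\le j\le n$. Descending induction with~\eqref{eq:local}
gives $w_j(g)\ge0$ for $q\le j\le n$. By~\eqref{eq:step} again,
$w_j(g)\ge-cq$ for $0\le j\le n$. We may thus take $C=c(s+q)$.
\end{proof}

\subsection{Existence of bounded sections}

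\begin{lem}\label{lem:count}
For every $n$, there is a sublattice $L_n\subset\ph^n(L)$ of colength at
most~$nd$, each element of which is the constant term of a section $f$
with $w_n(f)\ge0$.
\end{lem}

\begin{proof}
Let $M$ and $J$ be the kernel and the image of the $W[u]$-linear map
\[ \ph^n(L)\otimes_W W[u]\longrightarrow
Z=\bigoplus_{j<n}D_\cO/\Lambda_j. \]
By~\eqref{eq:quot}, the characteristic polynomial of~$u$ on~$Z$ is
$\prod_{j<n}\ph^j(E)^d$. It is monic with coefficients in~$W$, and its
constant term has valuation~$nd$. Hence $J$ is a $W$-lattice in a
$u$-stable subspace of~$Z$, and the length $v(\det(u\,|\,J))$ of $J/uJ$
is at most~$nd$. Let $L_n$ be the set of constant terms of elements
of~$M$; then $\ph^n(L)/L_n=J/uJ$. Finally, for $g\in M$, the product
$f=\lambda_n^dg$ lies in every~$\Lambda_j$, and by~\eqref{eq:E} it
satisfies $f(0)=g(0)$ and $w_n(f)\ge0$.
\end{proof}

\begin{thm}\label{thm:M}
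The $\fS$-module $\fM$ has a basis $F=(f_1,\dots,f_h)$ such that:
\begin{enumerate}
\item the constant terms $f_i(0)$ form a basis of~$D$;
\item $F=\ph(F)A$ for a matrix $A\in\mathrm M_h(\fS)$ with
$\det A\notin p\fS$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $F$ be the basis given by Proposition~\ref{prop:finite}.

(i) It suffices to show that $\fM(0)$ spans~$D$.
Proposition~\ref{prop:max} with $j=0$ gives $L_n\subset p^{-C}L$. By
Lemma~\ref{lem:count}, the colength of this inclusion is at most
\[ hC+n\,\tN(D)+nd=hC+n\,\chi(D)=hC. \]
Thus $p^{hC-C}L\subset L_n$ for every~$n$. Let $a\in p^{hC}L$. For
each~$n$ there is then a section $g_n$ with $g_n(0)=a$ and
$w_n(g_n)\ge C$. By Proposition~\ref{prop:max}, $w_j(g_n)\ge0$ for all
$j\le n$. Lemma~\ref{lem:limit} now gives a bounded section with constant
term~$a$.

(ii) The matrix $A$ exists because $f=\sum u^i\ph(\psi_if)$ and $\fM$ is
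stable under the~$\psi_i$. Suppose that its determinant vanishes in the
domain $\fS/p=k[[u]]$. Then $Ay=pz$ for some $y,z\in\fS^h$ with
$y\notin p\fS^h$. The section $f=p^{-1}Fy$ equals $\ph(F)z$, so
$w_{n+1}(f)\ge\min_i w_{n+1}(\ph f_i)=\min_i w_n(f_i)$. Hence $f\in\fM$,
although its coordinates in the basis~$F$ do not all lie in~$\fS$. This
is a contradiction.
\end{proof}

\section{Periods and the ``weakly admissible'' theorem}\label{s:periods}

\subsection{From bounded sections to periods}

We use the following facts from~\cite{Fon94}. The ring
$R=\varprojlim_{x\mapsto x^p}\cO_{\overline K}/p$ is a valuation ring
with algebraically closed fraction field. There are inclusions
$W(R)\subset B^+\cris\subset B^+\dR$, the first of which commutes
with~$\ph$. The ring $B^+\dR$ is a complete discrete valuation ring
containing~$K$. It has a uniformizer $t\in B^+\cris$ with $\ph(t)=pt$,
and $B\cris=B^+\cris[1/t]$, $B\dR=B^+\dR[1/t]$. Finally,
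by~\cite[5.3.7]{Fon94},
\begin{equation}\label{eq:Qp}
B\cris^{\ph=1}\cap B^+\dR=\Qp.
\end{equation}

Let $\pi^\flat\in R$ be a compatible system of $p$-power roots of~$\pi$.
As in~\cite[\S2.1]{Kis}, the substitution $u\mapsto[\pi^\flat]$ defines a
$\ph$-equivariant map $\fS\to W(R)$, which is injective modulo~$p$ and
sends $E$ to a uniformizer of~$B^+\dR$. It extends to a $\ph$-equivariant
map $\cO\to B^+\cris$, because $[\pi^\flat]^{em}/m!\in A\cris$. It also
defines an embedding of $K$-algebras $\hO\to B^+\dR$. The two resulting
maps $\cO\to B^+\dR$ coincide, since $\cO=K_0[u]+E^r\cO$ for all~$r$.

The following lemma is classical; compare~\cite{Fon90}.

\begin{lem}\label{lem:frob}
Let $A\in\mathrm M_h(W(R))$ have non-zero determinant modulo~$p$. There
is a matrix $Y\in\mathrm M_h(W(R))$, with non-zero determinant
modulo~$p$, such that $\ph(Y)=AY$.
\end{lem}

\begin{proof}
Let $\bar A$ be the reduction of~$A$. For $b\in R^h$, the $h$ equations
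$\ph(y)=\bar Ay+b$ define a free $R$-algebra of rank~$p^h$. Their
Jacobian matrix is~$-\bar A$, so they have exactly $p^h$ solutions over
$\operatorname{Frac}R$. These are integral over~$R$, hence lie in~$R^h$.

For $b=0$, the solutions form an $\mathbb F_p$-vector space, with a basis
$y_1,\dots,y_h$. Suppose that $\sum c_iy_i=0$ is a shortest relation over
$\operatorname{Frac}R$, with one coefficient equal to~$1$. Applying
$\bar A^{-1}\ph$ and subtracting gives the shorter relation
$\sum(c_i^p-c_i)y_i=0$. So all the $c_i$ lie in~$\mathbb F_p$, which is
impossible. Thus $\det(y_1,\dots,y_h)\ne0$.

It remains to lift each~$y_i$. If $y\in W(R)^h$ satisfies
$\ph(y)-Ay=p^rz$ with $r\ge1$, choose $y'$ with
$\ph(y')-Ay'\equiv-z\pmod p$. Then $y+p^ry'$ is a solution
modulo~$p^{r+1}$, and these approximations converge.
\end{proof}

\begin{prop}\label{prop:periods}
Let $(D,\Lambda)$ be weakly admissible. There are $\ph$-invariant
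elements $x_1,\dots,x_h$ of $D\otimes B^+\cris$ which form both a
$B\cris$-basis of $D\otimes B\cris$ and a $B^+\dR$-basis of
$\Lambda\dR=\Lambda\otimes_{\hO}B^+\dR$.
\end{prop}

\begin{proof}
Take $F$ and $A$ from Theorem~\ref{thm:M} and $Y$ from
Lemma~\ref{lem:frob}, and put $(x_1,\dots,x_h)=FY$. The $x_i$ lie
in~$\Lambda\dR$, and $\ph(FY)=\ph(F)AY=FY$. Let $\delta$ be their
determinant in a basis of~$D$. It is the product of $\det F$ and
$\det Y$, so it is non-zero. It lies in $t^dB^+\dR$, because
$\Lambda\dR$ has colength~$d$ in $D\otimes B^+\dR$.

The determinant of~$\ph$ in the same basis is $p^{-d}\alpha$ with
$\alpha\in W^\times$, so $\ph(\delta)=p^d\alpha^{-1}\delta$.
Lemma~\ref{lem:frob} in rank one gives $\omega\in W(R)$ with
$\ph(\omega)=\alpha\omega$ and $\omega^{p-1}\equiv\alpha\pmod p$; in
particular $\omega$ is a unit. By~\eqref{eq:Qp},
$\omega\delta t^{-d}\in\mathbb Q_p^\times$. Therefore $\delta$ is a unit
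of~$B\cris$ and has valuation exactly~$d$ in~$B\dR$, which gives both
assertions.
\end{proof}

\subsection{From filtered modules to Hodge-Pink lattices}

A \emph{filtered $(\ph,N)$-module} is an isocrystal~$D$ with a linear
endomorphism~$N$ such that $N\ph=p\ph N$, and with a decreasing,
exhaustive and separated filtration of $D_K=D\otimes_{K_0}K$. The
operator $N$ is nilpotent. For a subspace $D'\subset D$, let $\tH(D')$ be
the sum of the jumps, with multiplicities, of the filtration induced
on~$D'_K$. The module $D$ is \emph{weakly admissible} if
$\tH(D')\le\tN(D')$ for every $D'$ stable under $\ph$ and~$N$, with
equality for $D'=D$.

Assume that $\Fil^1D_K=0$. Let $\ell=\log(u/\pi)\in\hO$, so that
$\hO=K[[\ell]]$, and define two lattices in $D\otimes\hO=D_K[[\ell]]$ by
\begin{equation}\label{eq:Lambda}
\Lambda_{\Fil}=\Bigl\{\sum_{j\ge0}a_j\ell^j:\ a_j\in\Fil^{-j}D_K\Bigr\},
\qquad\Lambda=\exp(\ell N)\,\Lambda_{\Fil}.
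\end{equation}

\begin{lem}\label{lem:N}
If $D$ is weakly admissible, so is the pair $(D,\Lambda)$.
\end{lem}

\begin{proof}
If a sub-isocrystal $D'$ is stable under~$N$, then $\exp(\ell N)$ is an
automorphism of $D'_K[[\ell]]$. Hence $d(D')$ may be computed
with~$\Lambda_{\Fil}$, and it equals $-\tH(D')$. Thus $\chi(D')\ge0$, and
$\chi(D)=0$. This already proves the lemma when $N=0$.

In general, $\chi$ takes integer values bounded below by~$-ch$. Among the
sub-isocrystals at which it is minimal, let $D'$ have the least
dimension. It suffices to show that $D'$ is stable under~$N$. Consider
the sub-isocrystals $D_1=D'\cap N^{-1}(D')$ and $D_2=D'+N(D')$. Then $N$
induces a linear bijection $\nu:D'/D_1\to D_2/D'$ with $\nu\ph=p\ph\nu$.
If $r$ is the dimension of these two spaces, we get
\[ \tN(D_2)-\tN(D')=\tN(D')-\tN(D_1)-r. \]
The derivation $\partial=\ell\,\frac{\mathrm d}{\mathrm d\ell}$ preserves
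$\Lambda_{\Fil}$, so its conjugate $\partial-\ell N$ preserves~$\Lambda$.
For $x\in\Lambda(D')$, the element $\ell Nx-\partial x$ therefore lies in
$\Lambda(D_2)$, and it is congruent to $\ell Nx$ modulo $D'_K[[\ell]]$.
So $\ell\nu$ maps the lattice $\Lambda(D')/\Lambda(D_1)$ into the lattice
$\Lambda(D_2)/\Lambda(D')$. Comparing colengths gives
\[ d(D_2)-d(D')\le d(D')-d(D_1)+r. \]
Adding the two relations, we find $\chi(D_1)+\chi(D_2)\le2\chi(D')$.
Hence $\chi$ is also minimal at~$D_1$, and $D_1=D'$.
\end{proof}

\subsection{Weak admissibility implies admissibility}

Recall that $B\st$ is the polynomial ring $B\cris[X]$, where
$X=\log[\pi^\flat]$, with $\ph(X)=pX$ and $N=\mathrm d/\mathrm dX$. We
embed it in $B\dR$ by $X\mapsto\ell$. Other conventions amount to
rescaling~$N$ on~$D$ by a non-zero rational number and replacing $\Fil$
by $\exp(aN)\Fil$ with $a\in K$; neither change affects weak
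admissibility. Put
\[ V(D)=(D\otimes_{K_0}B\st)^{\ph=1,\,N=0}\cap\Fil^0(D_K\otimes_KB\dR). \]

\begin{thm}\label{thm:FAA}
Every weakly admissible filtered $(\ph,N)$-module $D$ over~$K$ is
admissible. More precisely, $\dim_\Qp V(D)=\dim_{K_0}D$, and the natural
maps
\[ V(D)\otimes_\Qp B\st\to D\otimes_{K_0}B\st,\qquad
V(D)\otimes_\Qp B^+\dR\to\Fil^0(D_K\otimes_KB\dR) \]
are bijective. If $N=0$ and $\Fil^1D_K=0$, then
$V(D)\subset D\otimes B^+\cris$.
\end{thm}

\begin{proof}
Replacing $\ph$ by $p^{-r}\ph$ and $\Fil^i$ by $\Fil^{i+r}$ preserves
weak admissibility, and multiplies both $V(D)$ and
$\Fil^0(D_K\otimes B\dR)$ by~$t^r$. So we may assume that $\Fil^1D_K=0$.
By Lemma~\ref{lem:N}, Proposition~\ref{prop:periods} applies to the
lattice~$\Lambda$ of~\eqref{eq:Lambda}. Let $x_1,\dots,x_h$ be the
elements that it provides, and put
\[ z_i=\exp(-N\otimes X)\,x_i\in D\otimes B\st. \]
The $z_i$ are killed by $N\otimes1+1\otimes N$. They are fixed by~$\ph$,
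since $N\otimes X$ commutes with~$\ph$. They form a $B\st$-basis of
$D\otimes B\st$, and a $B^+\dR$-basis of
\[ \exp(-\ell N)\,\Lambda\dR=\Lambda_{\Fil}\otimes_{\hO}B^+\dR
=\Fil^0(D_K\otimes_KB\dR). \]
An element $\sum b_iz_i$ thus lies in $V(D)$ exactly when every $b_i$
lies in $B\st^{\ph=1,\,N=0}\cap B^+\dR$, which is~$\Qp$ by~\eqref{eq:Qp}.
So the $z_i$ form a basis of~$V(D)$. If $N=0$, then $z_i=x_i$, which
gives the last assertion.
\end{proof}

Taking Galois invariants in the two isomorphisms shows that $V(D)$ is a
semi-stable representation whose filtered $(\ph,N)$-module is~$D$.

A closed, discretely valued subfield of $\mathbb C_p$ has a perfect
residue field, so the theorem applies to the fields considered
in~\cite{Plut}. The statement there is contravariant.

\begin{cor}\label{cor:contra}
Let $D$ be a weakly admissible filtered isocrystal of rank~$h$. Then
$\Hom_{\ph,\Fil}(D,B\cris)$ has dimension~$h$ over~$\Qp$. If
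$\Fil^0D_K=D_K$, it is equal to $\Hom_{\ph,\Fil}(D,B^+\cris)$.
\end{cor}

\begin{proof}
The sub-isocrystals of the dual $D^*$ are the annihilators of the
sub-isocrystals of~$D$. Since $\tN(D)=\tH(D)$, the function $\tN-\tH$
takes the same value on a sub-isocrystal and on its annihilator. Hence
$D^*$ is weakly admissible. We have $V(D^*)=\Hom_{\ph,\Fil}(D,B\cris)$,
and $\Fil^0D_K=D_K$ means that $\Fil^1D^*_K=0$. Now apply
Theorem~\ref{thm:FAA} to~$D^*$.
\end{proof}

The condition $\Fil^0D_K=D_K$ always holds after a Tate twist. It has to
be understood whenever periods are taken in~$B^+\cris$, as they are
in~\cite{Plut}: the module of rank one with period~$t^{-1}$ has no
non-zero period in that ring.

\end{document}
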